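# Minami estimates for discrete alloy-type models without smoothness or invertibility assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tautenhahn and Veselić proved Minami's estimate for discrete alloy-type models under three hypotheses: the single-site potential $u$ has finite support, its Fourier transform has no zeros, and the coupling constants have a $W^{2,1}$ density. We remove the regularity hypothesis together with either one of the other two. For every finitely supported $u\ne0$ we prove eigenvalue counting estimates of all orders, with optimal dependence on the interval. The volume dependence is optimal if $\hat u$ has no zeros and, for Hölder continuous couplings, throughout the localized region. We deduce Poisson statistics for every such $u$, in every dimension.

## 1. Introduction

On $\ell^2(\mathbb Z^d)$ consider
$$H=H_0+\lambda V,\qquad V=u*\omega=\sum_k\omega_ku_k,\qquad u_k=u(\cdot-k).$$
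Here $H_0$ is bounded and self-adjoint, $\lambda>0$, and $u$ is real, normalized by $\|u\|_1=1$. The $\omega_k$ are independent and uniformly bounded, with concentration function
$$Q(\eta)=\sup_{k,a}\mathbb P(\omega_k\in[a,a+\eta]).$$
Put $\hat u(\theta)=\sum_x u(x)e^{i\theta\cdot x}$ and $\bar u=\hat u(0)$. If $\hat u$ has no zeros, Wiener's theorem gives a convolution inverse of $u$ in $\ell^1$. We denote its norm by $C_u$.

We write $|x|$ for the maximum norm. A *cube of radius $L$* is a translate of $\Lambda_L=\{x:|x|\le L\}$. For finite $\Lambda$, let $H_\Lambda$ be the restriction of $H$, with eigenvalues $E_1\le E_2\le\cdots$. Put $G_\Lambda(z)=(H_\Lambda-z)^{-1}$ and $N_\Lambda(I)=\operatorname{Tr}\chi_I(H_\Lambda)$.

### Previous results

For $u=\delta_0$, Minami [Mi] proved $\mathbb E\binom{N_\Lambda(I)}2\le C(|I||\Lambda|)^2$ for bounded densities. This was extended to all orders in [GV, BHS], and to singular distributions in [CGK].

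For other $u$, the best established result I know in general dimension is that of Tautenhahn and Veselić [TV1]. It assumes that

1. $u$ has finite support,
2. $\hat u$ has no zeros,
3. the $\omega_k$ are i.i.d. with a density in $W^{2,1}$.

It bounds the expected $2\times2$ minors of $\operatorname{Im}G_\Lambda$, and hence gives Minami's estimate. Hypothesis 2 excludes $u\propto\delta_0\pm\delta_{e_1}$, and hypothesis 3 excludes the uniform distribution. Using [GKp], that paper derives Poisson statistics under a positivity condition (Pos) on the density of states. It leaves the verification of (Pos) as an open question.

Klopp's preprint [K2] states counting estimates of all orders for $u\in\ell^1$ satisfying hypothesis 2, with bounded densities. Its key lemma on conditional distributions was shown to be incorrect in [TV2, §3].

The following related results are also known.

- In $d=1$, weaker Minami-type estimates follow from localization [Sh].
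- Compound Poisson limits for higher-rank models are studied in [HK]. Weak level-spacing estimates for sign-definite continuum models, near the bottom of the spectrum, are proved in [DE].
- For finitely supported $u$ and densities of bounded variation, [V] gives a Wegner estimate. It is linear in the volume if $\bar u\ne0$, and polynomial otherwise. Localization at large disorder is proved in [ESS].
- For $u=\delta_0$ and singular distributions, Poisson statistics are proved in [B, H] for $d=1$, and with a different scaling from ours in [DK].

### New results

The first two theorems hold for every $H_0$, every $\lambda>0$, every finite $\Lambda$ and every bounded interval $I$ of positive length.

**Theorem 1 (finite range).** Let $r=|\operatorname{supp}u|<\infty$, and put
$$\beta=\max_{x\in\Lambda}\min\{\|b\|_1:\ u*b=\delta_x\text{ on }\Lambda\}.$$
Then $\beta\le C(1+\operatorname{diam}\Lambda)^M$, with $C,M$ depending only on $u$. If $\hat u$ has no zeros, then $\beta\le C_u$. For every $n\ge1$ the following hold.

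(a) If the $\omega_k$ have densities bounded by $\rho$, then for distinct $x_1,\dots,x_n\in\Lambda$ and $\operatorname{Im}z>0$,
$$\mathbb E\det\big[(\operatorname{Im}G_\Lambda(z))(x_i,x_j)\big]_{i,j\le n}\le n!\,(\pi r\beta\rho/\lambda)^n .$$

(b) For arbitrary distributions,
$$\mathbb E\binom{N_\Lambda(I)}{n}\le\big(2r\beta\,Q(|I|/\lambda)\,|\Lambda|\big)^n .$$

(c) For arbitrary distributions and $\varepsilon>0$,
$$\mathbb E\,\#\{i:E_{i+1}-E_i\le\varepsilon\}\le4r\beta\,Q(\varepsilon/\lambda)\,|\Lambda|^2 .$$

**Theorem 2 (infinite range).** Let $u\in\ell^1$ and let $\hat u$ have no zeros. There is $C$, depending only on $u$, such that for arbitrary distributions
$$\mathbb E\binom{N_\Lambda(I)}{n}\le\big(C\,Q(|I|/\lambda)\,|\Lambda|\big)^n,\qquad n=1,2.$$

The remaining theorems use the following standard setting.

**(S)** $H_0=-\Delta$, where $\Delta$ is the adjacency operator of $\mathbb Z^d$. The potential $u$ has finite support. The $\omega_k$ are i.i.d., and $Q(\eta)\le C\eta^\alpha$ for some $\alpha\in(0,1]$.

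Nothing is assumed about $\hat u$; in particular $\bar u=0$ is allowed. For a cube $B$ of radius $\ell$ let
$$\gamma_z(B)=\max\{|G_B(z;x,y)|:\ x,y\in B,\ |x-y|\ge\ell/2\},$$
with $\gamma_z(B)=\infty$ if $z\in\sigma(H_B)$. The *localized region* is
$$\mathcal L=\{E\in\mathbb R:\ \liminf_{\ell\to\infty}\mathbb P(\gamma_E(\Lambda_\ell)>\ell^{-d})=0\}.$$
It contains every energy satisfying the criterion (FVC) of [TV1]. By Lemma 8 it is open, and it equals $\mathbb R$ for large $\lambda$.

**Theorem 3 (optimal volume dependence).** Assume (S). For every compact $\mathcal I\subset\mathcal L$ and every $n\ge1$ there is $C$ such that, for all cubes $\Lambda$ and all intervals $I\subset\mathcal I$,
$$\mathbb E\binom{N_\Lambda(I)}{n}\le C\big(Q(|I|)\,|\Lambda|\big)^n .$$

Let $\mathcal N$ denote both the integrated density of states, which is continuous [DS], and its measure. For bounded densities, the case $n=1$ shows that $\mathcal N$ is locally Lipschitz on $\mathcal L$, even when $\bar u=0$. Define the unfolded eigenvalue process of $H_{\Lambda_L}$ at a reference energy $E_*$ by
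$$\Xi_L=\sum_i\delta_{|\Lambda_L|(\mathcal N(E_i)-\mathcal N(E_*))}.$$

**Theorem 4 (Poisson statistics).** Assume (S). Then $\Xi_L$ converges in distribution to the Poisson process of intensity one

(a) for $\mathcal N$-almost every $E_*\in\mathcal L$;

(b) for every $E_*\in\mathcal L$ such that $|\mathcal N(E_*\pm\varepsilon)-\mathcal N(E_*)|\ge c\varepsilon^\tau$ for small $\varepsilon$, where $c>0$ and $0<\tau<\alpha\frac{d+2}{d+1}$.

Part (b) with $\alpha=1$ contains the Poisson theorem of [TV1]. Part (a) needs no positivity assumption and allows every $\alpha>0$. The last theorem verifies (Pos). Let $\Sigma$ be the almost sure spectrum.

**Theorem 5 (positivity).** Assume (S). Suppose that $\omega_0$ has a bounded density, supported in $[\omega_-,\omega_+]$ and bounded away from zero on compact subsets of $(\omega_-,\omega_+)$. Suppose that $\bar u\neq0$ or that $\lambda$ is sufficiently large. Then every $E_*\in(\min\Sigma,\max\Sigma)$ has a neighbourhood in which $\mathcal N(I)\ge c|I|$ for all intervals $I$, with $c>0$.

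For example, take uniformly distributed couplings, any finitely supported $u\neq0$, and large $\lambda$. Then Poisson statistics hold at every energy in $(\min\Sigma,\max\Sigma)$.

**Scope.** For general $H_0$, the factor $\beta$ in Theorem 1 cannot be replaced by a constant (see §3). For $H_0=-\Delta$, I do not know whether it can be outside $\mathcal L$. For infinite range, I prove only the orders $n=1,2$.

## 2. Three tools

### Counting solutions of a multiparameter eigenvalue problem

We use eigenvalues as integration variables, as in [K1]. The multiplicity of this change of variables is controlled by an orthogonality relation from Atkinson's multiparameter spectral theory [A].

For $j=1,\dots,n$ let $A_j(t)=A_j+\sum_{i=1}^nt_iU_{ji}$, $t\in\mathbb R^n$, where $A_j$ and $U_{ji}$ are Hermitian matrices whose size may depend on $j$. Let $\mathcal O$ be the open set on which each $A_j(t)$ has simple spectrum.

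For a multi-index $m=(m_1,\dots,m_n)$, let $\Phi_m(t)\in\mathbb R^n$ have as its $j$-th entry the $m_j$-th eigenvalue of $A_j(t)$. Let $\psi_j$ be a corresponding unit eigenvector. Put
$$\Psi=\psi_1\otimes\dots\otimes\psi_n,\qquad D=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,U_{1\sigma(1)}\otimes\dots\otimes U_{n\sigma(n)}.$$
By first-order perturbation theory, the Jacobian of $\Phi_m$ on $\mathcal O$ is
$$J=\det\big[\langle\psi_j,U_{ji}\psi_j\rangle\big]=\langle\Psi,D\Psi\rangle .$$

**Lemma 6.** Let $F\ge0$ be a Borel function on $\mathbb R^n$.

(i) We have $\displaystyle\sum_m\int_{\mathcal O}F(\Phi_m)\,|J|\,dt\le\operatorname{rank}D\int F$.

(ii) Let $D'$ be Hermitian and put $\epsilon=\langle\Psi,|D-D'|\Psi\rangle$. Then
$$\sum_m\int_{\mathcal O}F(\Phi_m)\,(|J|-2\epsilon)_+\,dt\le2\operatorname{rank}D'\int F .$$

*Proof.* By the area formula it suffices to fix $e\in\mathbb R^n$ and count the pairs $(t,m)$ with $t\in\mathcal O$ and $\Phi_m(t)=e$. In (i) we count those with $J\ne0$, and in (ii) those with $|J|>2\epsilon$.

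Distinct pairs have distinct $t$, by simplicity. For two of them, the eigenvalue equations give
$$\sum_i(t_i-t_i')\langle\psi'_j,U_{ji}\psi_j\rangle=0\qquad(j=1,\dots,n).$$
Hence $\langle\Psi',D\Psi\rangle=\det[\langle\psi_j',U_{ji}\psi_j\rangle]=0$.

Take $s$ distinct pairs, and let $S$ be the matrix with columns $|J|^{-1/2}\Psi$. Then $S^*DS$ is diagonal with entries $\pm1$. So $s\le\operatorname{rank}D$, which proves (i).

In case (ii), the matrix $\Gamma=S^*(D-D')S$ has trace norm at most $\operatorname{Tr}S^*|D-D'|S\le s/2$. On $\ker S^*D'S$ it agrees with the isometry $S^*DS$. It therefore has at least $s-\operatorname{rank}D'$ singular values that are at least one. Thus $s-\operatorname{rank}D'\le s/2$. ∎

### Smoothing

Add to the $\omega_k$ independent variables that are uniform on $[-\eta/2,\eta/2]$. These *$\eta$-smoothed* couplings have densities bounded by $Q(\eta)/\eta$, and their concentration function is at most $Q$. Each ordered eigenvalue moves by at most $\lambda\eta/2$.

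Take $\eta=|I|/\lambda$. Then $N_\Lambda(I)$ is at most the number of eigenvalues of the smoothed operator in the concentric interval of length $2|I|$. So a counting estimate for densities bounded by $\rho$ extends to arbitrary distributions by the substitution
$$\rho|I|/\lambda\ \longmapsto\ 2Q(|I|/\lambda).\tag{1}$$

### Deconvolution

Whenever $u$ has finite support, fix $R_0$ with $\operatorname{supp}u\subset\Lambda_{R_0}$. The next lemma adapts Malgrange's construction of fundamental solutions [Ma].

**Lemma 7.** Let $u\ne0$ have finite support. There are $C,M$ such that, for each integer $R\ge1$, some $b$ supported in $\Lambda_{R+R_0}$ satisfies $u*b=\delta_0$ on $\Lambda_R$ and $\|b\|_1\le CR^M$.

*Proof.* Let $p$ be a monic polynomial of degree $g$, and let $\phi$ be holomorphic near the disc $|\zeta-1|\le\varrho$. Then
$$\varrho^g|\phi(1)|\le\max_{|\zeta-1|=\varrho}|p\phi|.\tag{2}$$
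To see this, replace each factor $\zeta-1-a$ of $p$ by $\varrho-\bar a(\zeta-1)/\varrho$, which has the same modulus on the circle, and apply the maximum principle.

Put $\tilde u(x)=u(-x)$. Choose $v\in\mathbb Z^d$ such that $x\mapsto v\cdot x$ is injective on $\operatorname{supp}u$. For finitely supported $f$ set
$$f_\theta(\zeta)=\sum_xf(x)e^{i\theta\cdot x}\zeta^{v\cdot x}.$$
Then $(\tilde u*f)_\theta=\tilde u_\theta f_\theta$. Also $\tilde u_\theta=c_\theta\zeta^sp_\theta$, where $p_\theta$ is monic of degree $g$, and $|c_\theta|>0$, $s$ and $g$ do not depend on $\theta$.

Let $\operatorname{supp}f\subset\Lambda_R$ and $\varrho=1/(2R)$. All powers of $\zeta$ that occur are bounded on the circle, uniformly in $R$. So (2) gives
$$|f(0)|\le\sup_\theta|f_\theta(1)|\le CR^g\|\tilde u*f\|_1\le CR^{g+d}\|\tilde u*f\|_\infty .$$
By Hahn–Banach there is $b\in\ell^1(\Lambda_{R+R_0})$ with $\|b\|_1\le CR^{g+d}$ such that $f(0)=\langle b,\tilde u*f\rangle=\langle u*b,f\rangle$ for all such $f$. ∎

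This proves the polynomial bound on $\beta$. The bound $\beta\le C_u$ follows by translating the convolution inverse.

In the settings of Theorems 1 and 2, finitely many of the $u_k|_\Lambda$ therefore span $\mathbb R^\Lambda$. If the couplings have densities, so does $V|_\Lambda$. The discriminant of $H_\Lambda$ is a nonzero polynomial in $V|_\Lambda$, as one sees by taking widely separated diagonal entries. Hence, when the couplings have densities, **every finite restriction of $H$ has simple spectrum almost surely**.

## 3. Proof of Theorem 1

Assume first that the densities are bounded by $\rho$. For a tuple $X=(x_1,\dots,x_n)$ of distinct sites of $\Lambda$, let $H_j$ be the restriction of $H$ to $\Lambda\setminus\{x_1,\dots,x_{j-1}\}$. Define $\Phi_m$ and $\psi_j$ as in §2, for the matrices $H_1,\dots,H_n$. Extend $\psi_j$ by zero and put $f_j=|\psi_j|^2$. Then
$$f_j(x_i)=0\qquad\text{for }i<j.\tag{3}$$

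For $K=(k_1,\dots,k_n)$, the Jacobian of $\Phi_m$ with respect to $\omega_K=(\omega_{k_1},\dots,\omega_{k_n})$ is
$$J_K=\lambda^n\det[\langle u_{k_i},f_j\rangle].$$
It vanishes unless the $k_i$ are distinct and lie in $\Lambda^+=\{k:u_k|_\Lambda\ne0\}$. Note that $|\Lambda^+|\le r|\Lambda|$.

The corresponding operator $D$ has rank at most $n!\,r^n$. Conditioning on the other couplings and applying Lemma 6(i), we get
$$\mathbb E\sum_mF(\Phi_m)|J_K|\le n!\,(r\rho)^n\int\mathbb EF(e)\,de .\tag{4}$$
Here $F\geq 0$ may depend on all couplings except $\omega_K$.

By multilinearity, for any $b_1,\dots,b_n\in\ell^1$,
$$\lambda^n\det[\langle u*b_i,f_j\rangle]=\sum_Kb_1(k_1)\cdots b_n(k_n)\,J_K .\tag{5}$$
Choose $b_i$ with $u*b_i=\delta_{x_i}$ on $\Lambda$ and $\|b_i\|_1\le\beta$. By (3), the left side of (5) is $\lambda^n\prod_jf_j(x_j)$. For deterministic $F$ we obtain the joint spectral averaging bound
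$$\mathbb E\sum_mF(\Phi_m)\prod_jf_j(x_j)\le n!\,(r\beta\rho/\lambda)^n\int F.\tag{6}$$

**(a)** Let $G=G_\Lambda(z)$ and $\eta=\operatorname{Im}z$. Since $\operatorname{Im}G=\eta G^*G$, the determinant in (a) is $\eta^n$ times the Gram determinant of the vectors $G\delta_{x_j}$.

Extend $v_j=(H_j-z)^{-1}\delta_{x_j}$ by zero. The vector $(H_\Lambda-z)v_j-\delta_{x_j}$ is supported in $\{x_1,\dots,x_{j-1}\}$. Thus $v_j-G\delta_{x_j}$ lies in the span of the $G\delta_{x_i}$ with $i<j$, and the $v_j$ have the same Gram determinant as the $G\delta_{x_j}$. By Hadamard's inequality, the determinant in (a) is at most
$$\prod_j\eta\|v_j\|^2=\prod_j\operatorname{Im}(H_j-z)^{-1}(x_j,x_j).$$
Now apply (6) with $F(e)=\prod_j\operatorname{Im}(e_j-z)^{-1}$, whose integral is $\pi^n$.

**(b)** We use interlacing, as in [CGK]: deleting a site lowers the number of eigenvalues in $I$ by at most one. Summing successively over $x_n,\dots,x_1$ gives
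$$n!\binom{N_\Lambda(I)}n\le\sum_X\prod_j\chi_I(H_j)(x_j,x_j).$$
Apply (6) with $F=\chi_{I^n}$, and then (1).

**(c)** Take $n=2$ and $x_1=x$, and fix $k$. Apply Lemma 6(i) to $H_1-s$ and $H_2-s$, as functions of $(\omega_k,s)$. Here
$$\operatorname{rank}D\le2r|\Lambda|,\qquad |J|=\lambda|\langle u_k,f_1-f_2\rangle|.$$
Take $F(e)=\chi_{[0,1]}(e_1)\chi_{[0,\varepsilon]}(e_2-e_1)$, keep only the indices $m=(i,i)$, and integrate out $s$. The $i$-th eigenvalue of $H_2$ lies in $[E_i,E_{i+1}]$, so
$$\mathbb E\sum_i\mathbf 1\{E_{i+1}-E_i\le\varepsilon\}\,|\langle u_k,f_1-f_2\rangle|\le2r|\Lambda|\rho\varepsilon/\lambda .$$
If $u*b=\delta_x$ on $\Lambda$, then $f_1(x)=\sum_kb(k)\langle u_k,f_1-f_2\rangle$. Also $f_1$ does not depend on $x$, and $\sum_xf_1(x)=1$. The expected number of gaps of length at most $\varepsilon$ is therefore at most $2r\beta|\Lambda|^2\rho\varepsilon/\lambda$.

For arbitrary distributions, smooth with $\eta=\varepsilon/\lambda$. This increases each gap by at most $\varepsilon$, and (c) follows. ∎

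**A growing factor is necessary.** Take $d=1$, $\lambda=1$, $u=2^{-s}(\delta_0-\delta_1)^{*s}$, and uniformly distributed couplings. Choose unit vectors $\phi_1,\dots,\phi_n$ with disjoint supports in $\Lambda_L$, such that each $\phi_j^2$ is a smooth bump at scale $L$. Summation by parts gives $|\langle\phi_j,V\phi_j\rangle|\le CL^{-s}$ for all $\omega$.

Let $\Pi$ be the projection onto their span, and let $H_0=T(1-\Pi)$. For large $T$, the operator $H_{\Lambda_L}$ always has $n$ eigenvalues in $[-2CL^{-s},2CL^{-s}]$. Any replacement for $\beta$ in (b) must therefore be at least $cL^{s-1}$.

## 4. Proof of Theorem 2

By scaling and (1), we may assume that $\lambda=1$ and that the densities are bounded by $\rho$. Let $b\in\ell^1$ satisfy $u*b=\delta_0$. Put
$$c_0=\frac{|\bar u|}{6\|b\|_1},\qquad\delta=\frac{c_0}{432}.$$
Since $\|b\|_1\ge1$, we have $\delta\le|\bar u|/4$. Write $u=u'+u''$, where $u'$ is the restriction of $u$ to a finite set of $r$ points and $\|u''\|_1\le\delta$. We apply Lemma 6(ii), with $D'$ obtained from $D$ by replacing $u$ with $u'$.

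**The case $n=1$.** For each eigenvector, $\sum_kJ_k=\bar u$ and $\sum_k\epsilon_k\le\delta$. Hence $\sum_k(|J_k|-2\epsilon_k)_+\ge|\bar u|/2$. The ranks of the multiplication operators $u'_k|_\Lambda$ sum to at most $r|\Lambda|$. So $\mathbb EN_\Lambda(I)\le4r\rho|I||\Lambda|/|\bar u|$.

**The case $n=2$.** Define
$$a=\frac13\Big(|u|+\frac{|b|}{\|b\|_1}+\frac{|u''|}{\delta}\Big),\qquad w=\sum_{i\ge0}2^{-i}a^{*i},\qquad\|f\|_x=\sum_yw(y-x)|f(y)|.$$
Then $w(0)\ge1$, $\|w\|_1\le2$ and $a*w\le2w$. Consequently
$$w*|u|\le6w,\qquad w*|b|\le6\|b\|_1w,\qquad w*|u''|\le6\delta w.\tag{7}$$

Use the notation of §3 with $x_1=x$. Since $\sum_l\langle u_l,f_j\rangle=\bar u$, we have $\sum_lJ_{kl}=\bar u\langle u_k,f_1-f_2\rangle$. Therefore
$$\bar u\,(f_1-f_2)(y)=\sum_{k,l}b(k-y)J_{kl},$$
and (7) gives
$$\sum_{k,l}w(k-x)|J_{kl}|\ge c_0\|f_1-f_2\|_x.\tag{8}$$
The operators $D$ and $D'$ are diagonal, and
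$$|D-D'|\le|u''_k|\otimes|u_l|+|u_k|\otimes|u_l''|+|u_l|\otimes|u_k''|+|u''_l|\otimes|u_k|.$$
By (7) again,
$$\sum_{k,l}w(k-x)\epsilon_{kl}\le12\delta\,(\|f_1\|_x+\|f_2\|_x).\tag{9}$$

Call $x$ *dominant* for $f_1$ if $\|f_1\|_x\le4f_1(x)$. Since $\sum_x\|f_1\|_x\le2$, the dominant sites carry at least half the mass of $f_1$. At a dominant site, the identity $f_2(x)=0$ gives
$$\|f_1-f_2\|_x\ge f_1(x)\ge\tfrac14\|f_1\|_x,\qquad\text{hence}\qquad\|f_1\|_x+\|f_2\|_x\le9\|f_1-f_2\|_x .$$
By (8), (9) and the choice of $\delta$, every dominant site satisfies
$$\sum_{k,l}w(k-x)(|J_{kl}|-2\epsilon_{kl})_+\ge\frac{c_0}2f_1(x).$$
With $N=N_\Lambda(I)$, interlacing now yields
$$N(N-1)\le\frac4{c_0}\sum_{x\in\Lambda}\sum_{k\ne l}w(k-x)\sum_m\chi_{I^2}(\Phi_m)(|J_{kl}|-2\epsilon_{kl})_+ .$$
We have $\operatorname{rank}D'\le2r^2$. Moreover $D'=0$ unless $u'_l|_\Lambda\neq0$, which leaves at most $r|\Lambda|$ values of $l$. Lemma 6(ii) gives
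$$\mathbb E\,N(N-1)\le32r^3c_0^{-1}(\rho|I||\Lambda|)^2.\qquad∎$$

## 5. The localized region

From now on assume (S). Theorem 1(b) gives, for all $z\in\mathbb C$ and $T>0$,
$$\mathbb P(\|G_{\Lambda_L}(z)\|>T)\le CL^{M+d}(\lambda T)^{-\alpha}.\tag{10}$$
The same bound holds for smoothed couplings.

Let $\Lambda$ be a cube of radius at least $\ell$, and let $x_0\in\Lambda$. Denote by $B_\ell(x_0,\Lambda)$ the cube of radius $\ell$ in $\Lambda$ whose centre is nearest to $x_0$ in each coordinate. It contains $\Lambda\cap(x_0+\Lambda_\ell)$.

Suppose that $(H_\Lambda-z)\phi=0$ on $B=B_\ell(x_0,\Lambda)$, and that $x\in\Lambda$ satisfies $|x-x_0|\le\ell/2$. If $z\notin\sigma(H_B)$, then $\phi(x)=\sum G_B(z;x,y)\phi(y')$, summed over the edges $(y,y')$ from $B$ to $\Lambda\setminus B$. Each such edge has $|y-x|\ge\ell/2$. Hence
$$|\phi(x)|\le C_d\,\ell^{d-1}\gamma_z(B)\max_{|y-x|\le3\ell}|\phi(y)|.\tag{11}$$

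The next lemma is a standard fixed-energy multiscale argument [Sp, GKl]. We include its proof because we need complex energies, stability under smoothing, and the volume factor in (10).

**Lemma 8.** Let $\mathcal I\subset\mathcal L$ be compact and let $p\ge d+1$. There are $\delta_0,C>0$ such that
$$\mathbb E\min\{1,\gamma_z(\Lambda_L)\}\le CL^{-p}\tag{12}$$
for all $L\ge1$ and all $z\in\mathbb C$ with $\operatorname{dist}(z,\mathcal I)\le\delta_0$. The same bound holds for $\eta$-smoothed couplings with $\eta\le\delta_0$. Moreover $\mathcal L$ is open, and $\mathcal L=\mathbb R$ for large $\lambda$.

*Proof.* By (10), choose $\kappa$ such that $\mathbb P(\|G_{\Lambda_L}(z)\|>L^\kappa)\le L^{-p}$ for large $L$. Fix an integer $s\ge\kappa+p+1$, and put $Y=20s$. Write $\pi(\ell)=\mathbb P(\gamma_z(\Lambda_\ell)>2\ell^{-d})$.

Let $\ell$ be large and $Y\ell\le L\le Y^2\ell$. Consider the cubes $B_\ell(x_0,\Lambda_L)$, where $x_0$ runs over an $\ell/2$-net of $\Lambda_L$ with $O(Y^{2d})$ points. Call such a cube *bad* if $\gamma_z>2\ell^{-d}$. Cubes at distance greater than $2R_0$ are independent. Outside an event of probability at most $C_Y\pi(\ell)^2$, the union of the bad cubes therefore has diameter at most $5\ell<L/10$.

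In that case, if $|x-y|\ge L/2$, one of the two points is at distance at least $L/5$ from all bad cubes. By symmetry of the Green function, we may assume that it is $x$. Since $3\ell s<L/5$, we can apply (11) $s$ times to $G_{\Lambda_L}(z;\cdot,y)$. This gives
$$|G_{\Lambda_L}(z;x,y)|\le(2C_d/\ell)^s\|G_{\Lambda_L}(z)\|.$$
Thus there is $\ell_*$ such that, for $\ell\ge\ell_*$,
$$\mathbb P(\gamma_z(\Lambda_L)>L^{-p})\le C_Y\pi(\ell)^2+L^{-p}.\tag{13}$$

Put $\varepsilon_*=(2C_YY^p)^{-1}$, and increase $\ell_*$ so that $\ell_*^{-p}\le\varepsilon_*/2$. Suppose that $\pi(\ell_0)\le\varepsilon_*$ for some $\ell_0\ge\ell_*$. Induction in (13) gives $\pi(Y^k\ell_0)\le\varepsilon_*Y^{-kp}$. One more application of (13) gives (12).

For $E\in\mathcal L$, choose $\ell_0\ge\ell_*$ with $\mathbb P(\gamma_E(\Lambda_{\ell_0})>\ell_0^{-d})<\varepsilon_*$. By continuity of the resolvent on this fixed cube, $\pi(\ell_0)\le\varepsilon_*$ whenever $|z-E|$ and $\eta$ are small. Compactness of $\mathcal I$ gives uniformity, and (12) shows that $\mathcal L$ is open.

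Finally, $\ell_*$ and $\varepsilon_*$ can be chosen uniformly for $\lambda\ge1$. By (10), $\pi(\ell_*)\le\varepsilon_*$ for all $z$ once $\lambda$ is large. ∎

### Proof of Theorem 3

The idea is to apply Lemma 7 only at the scale on which the relevant eigenfunctions live. Put
$$P=M+d+2,\qquad q=n(M+d+3),\qquad p=Pq+2d.$$
The claim is trivial when $|I|$ is bounded below. For short $I$, smooth as in §2. It then suffices to prove $\mathbb E\binom{N_\Lambda(I)}n\le C(\rho|I||\Lambda|)^n$ for densities bounded by $\rho$, assuming (12) for all $z\in I$. The constants below do not depend on $\rho$, $I$ or $\Lambda$. We use the notation of §3.

**Step 1: a majorant independent of $\omega_K$.** Fix $X$, $K\in(\Lambda^+)^n$ and $e\in I^n$. Let
$$d_j(y)=\operatorname{dist}\big(y,\,K\cup\{x_1,\dots,x_{j-1}\}\big).$$
For $y\in\Lambda$ with $d_j(y)\ge4R_0+4$, put $\ell=\lfloor d_j(y)/4\rfloor$, which is at most the radius of $\Lambda$. Let $B=B_\ell(y,\Lambda)$ and
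$$g_j(y)=\min\{1,\,C_d\ell^{d-1}\gamma_{e_j}(B)\}.$$
For all other $y\in\Lambda$ put $g_j(y)=1$.

The cube $B$ avoids $x_1,\dots,x_{j-1}$ and is at distance greater than $R_0$ from $K$. So $g_j$ does not depend on $\omega_K$. By (11), every unit eigenvector of $H_j$ with eigenvalue $e_j$ is bounded pointwise by $g_j$. Define
$$Z(K,X,e)=\max\Big\{1,\ \max_{j,y}\,(1+d_j(y))^Pg_j(y)\Big\}.$$
By (12), uniformly in $K$, $X$ and $e$,
$$\mathbb EZ^q\le1+C\sum_{j,y}(1+d_j(y))^{Pq+d-1-p}\le C.\tag{14}$$

**Step 2: a lower bound for some Jacobian.** Call $(X,m)$ *admissible* if $\Phi_m\in I^n$ and $f_j(x_j)=\max f_j$ for every $j$. Choosing $m_1,x_1,m_2,x_2,\dots$ in this order and using interlacing, we find at least $n!\binom{N_\Lambda(I)}n$ admissible pairs.

Fix an admissible pair. Choose $K\in(\Lambda^+)^n$ maximizing $|J_K|$, and let $Z=Z(K,X,\Phi_m)$. Then
$$|\psi_j(y)|\le Z(1+d_j(y))^{-P}.\tag{15}$$
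Hence $1\le\|\psi_j\|_\infty\|\psi_j\|_1\le CZ|\psi_j(x_j)|$. Combined with (15) at $y=x_j$, this gives $d_j(x_j)\le CZ$. By induction on $j$,
$$f_j(x_j)\ge cZ^{-2},\qquad\operatorname{dist}(x_j,K)\le CZ.\tag{16}$$

Let $T=\lceil C_1Z\rceil$, where $C_1>2R_0$ is a large constant. There are at most $2n^2$ numbers $|x_i-s|$ with $s\in K\cup X$. So there is an integer $R\in[2T,(8n^2+2)T]$ such that none of them lies in $(R-2T,R+2T)$.

Take $b$ from Lemma 7 for this $R$, and put $b_i=b(\cdot-x_i)$. The function $u*b_i-\delta_{x_i}$ has $\ell^1$ norm at most $CT^M$. It is supported in the layer $R<|y-x_i|\le R+2R_0$, which is at distance at least $T$ from $K\cup X$. By (15) and (16),
$$\frac{\langle u*b_i,f_j\rangle}{f_j(x_j)}=\frac{f_j(x_i)}{f_j(x_j)}+O(Z^4T^{M-2P}).$$
By (3) and admissibility, the main terms form a triangular matrix with unit diagonal and entries in $[0,1]$. The error is $O(C_1^{-4})$. For large $C_1$, the determinant of the matrix on the left is therefore at least $1/2$. Now (5), (16) and the maximality of $|J_K|$ give
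$$|J_K|\ge cZ^{-2n}T^{-nM}\ge cZ^{-n(M+2)}.\tag{17}$$

**Step 3: summation.** By (16) and (17), each admissible pair contributes at least a positive constant to the following sum:
$$n!\binom{N_\Lambda(I)}n\le C\sum_{K,X}\prod_j(1+\operatorname{dist}(x_j,K))^{-d-1}\sum_m\chi_{I^n}(\Phi_m)\,Z(K,X,\Phi_m)^q\,|J_K| .$$
For fixed $e$, the variable $Z(K,X,e)$ does not depend on $\omega_K$. So (4) and (14) bound the expectation of the inner sum by $C(\rho|I|)^n$. For each $K$, the sum of the weights over $X$ is bounded. There are at most $(r|\Lambda|)^n$ tuples $K$. ∎

## 6. Proof of Theorem 4

We decompose into independent cubes, as in [Mi, GKp]. Fix $E_*\in\mathcal L$, and write $P_\Lambda(x)=\chi_I(H_\Lambda)(x,x)$.

**Lemma 9.** For every $q>0$ there are $\delta_0,C>0$ with the following property. For every interval $I\subset[E_*-\delta_0,E_*+\delta_0]$, every cube $\Lambda$ of radius at least $h\ge1$, and every $x\in\Lambda$,
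$$\mathbb E|P_\Lambda(x)-P_{B_h(x,\Lambda)}(x)|\le Ch^{-q},\qquad|\mathbb EP_{\Lambda_h}(0)-\mathcal N(I)|\le Ch^{-q}.$$

*Proof.* Put $B=B_h(x,\Lambda)$. Suppose first that the radius of $\Lambda$ is at most $2h$. By (10), for suitable $\kappa$ and with probability at least $1-Ch^{-q}$, the endpoints of $I$ are at distance at least $h^{-\kappa}$ from the spectra of $H_\Lambda$ and $H_B$. On the circle with diameter $I$, both resolvents then have norm at most $h^\kappa$.

Applying (11) to $G_\Lambda(z)\delta_x-G_B(z)\delta_x$ gives, on this circle,
$$|G_\Lambda(z;x,x)-G_B(z;x,x)|\le Ch^{\kappa+d}\min\{1,\gamma_z(B)\}.$$
Integrate over the circle and use (12) with $p$ large. This proves the first bound in this case.

For general $\Lambda$, telescope through the cubes $B_{2^ih}(x,\Lambda)$. For the second bound, take $x=0$ and let $\Lambda=\Lambda_L\uparrow\mathbb Z^d$. Strong resolvent convergence and continuity of $\mathcal N$ give $\mathbb EP_\Lambda(0)\to\mathcal N(I)$. ∎

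**Lemma 10.** Let $h$ and $\ell$ be integers depending on $L$, with $h/\ell\to0$, $\ell/L\to0$, and $h\ge L^c$ for some $c>0$ and all large $L$. Suppose that, for each $T\in\mathbb N$, the interval
$$W=\{E:|\mathcal N(E)-\mathcal N(E_*)|\le T/|\Lambda_L|\}$$
satisfies
$$|W|\to0,\qquad L^d\,\frac h\ell\,\mathbb EN_{\Lambda_h}(W)\to0,\qquad\Big(\frac L\ell\Big)^d\,\mathbb E\big(N_{\Lambda_\ell}(W)-1\big)_+\to0.\tag{18}$$
Then $\Xi_L$ converges to the Poisson process of intensity one.

*Proof.* Place cubes $B_i$ of radius $\ell$ in $\Lambda_L$, at mutual distance greater than $2R_0$, covering all but $o(L^d)$ sites. The operators $H_{B_i}$ are i.i.d.

Let $A\subset[-T,T]$ be an interval, and let $I\subset W$ be its preimage under the unfolding map. Since $|W|\to0$, we have $0<\mathcal N(E_*)<1$. So $\mathcal N(I)=|A|/|\Lambda_L|$ for large $L$.

Expand $N_{\Lambda_L}(I)$ and $\sum_iN_{B_i}(I)$ into diagonal matrix elements. Apply Lemma 9 with $q$ so large that $h^{-q}\le L^{-d-1}$. There are three kinds of terms.

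- Suppose $x+\Lambda_h\subset B_i$. Then $P_{\Lambda_L}(x)$ and $P_{B_i}(x)$ agree up to $O(L^{-d-1})$ in $L^1(\mathbb P)$, and both have mean $\mathcal N(I)+O(L^{-d-1})$. This covers all but $o(L^d)$ sites.
- The other sites with $x+\Lambda_h\subset\Lambda_L$ contribute $o(L^d)(\mathcal N(I)+L^{-d-1})=o(1)$ to $\mathbb EN_{\Lambda_L}(I)$.
- The remaining terms, in either sum, come from sites within distance $h$ of the boundary of the respective cube. There are $O(L^dh/\ell)$ of them. Each has mean at most $\mathbb EN_{\Lambda_h}(W)+O(L^{-d-1})$.

By (18),
$$\mathbb E\Big|N_{\Lambda_L}(I)-\sum_iN_{B_i}(I)\Big|\to0,\qquad\sum_i\mathbb EN_{B_i}(I)\to|A|.$$
The last condition in (18) then gives
$$\sum_i\mathbb P(N_{B_i}(W)\ge2)\to0,\qquad\sum_i\mathbb P(N_{B_i}(I)\ge1)\to|A|.$$
By the Poisson limit theorem for independent null arrays [DV, §11.2], the superposed counts in disjoint intervals $A$ converge to independent Poisson variables with means $|A|$. The same therefore holds for $\Xi_L$. ∎

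**Proof of (b).** The hypothesis gives $|W|\le CL^{-d/\tau}$. Hence $Q(|W|)\le CL^{-d+\theta}$, where $\theta=d-d\alpha/\tau<d/(d+2)$. Take $\ell=\lfloor L^{d/(d+2)}\rfloor$ and $h=\lceil L^c\rceil$.

By Theorem 3, the last two quantities in (18) are $O(h^{d+1}L^\theta/\ell)$ and $O(\ell^dL^{2\theta-d})$. Both tend to zero if $c$ is small.

**Proof of (a).** For $2^k\le L<2^{k+1}$ take
$$\ell=\lfloor2^{k\theta}\rfloor,\qquad h=\lfloor2^{k\theta/(2d+2)}\rfloor,\qquad\theta=\frac{d\alpha}{4M+8d}.$$
Fix $T$. Then $W$ is contained in
$$W_k=W_k(E_*)=\{E:|\mathcal N(E)-\mathcal N(E_*)|\le T2^{-kd}\}.$$
Under the measure $d\mathcal N(E_*)$, the variable $\mathcal N(E_*)$ is uniform on $[0,1]$. By Fubini's theorem, every finite measure $\nu_k$ satisfies
$$\int2^{kd}\nu_k(W_k)\,d\mathcal N(E_*)\le2T\nu_k(\mathbb R).$$
So if $\sum_k\nu_k(\mathbb R)<\infty$, then $2^{kd}\nu_k(W_k)\to0$ for $\mathcal N$-almost every $E_*$. Put $\varepsilon_k=2^{-kd/2}$. We apply this observation three times.

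1. Let $\nu_k$ be $\varepsilon_k$ times Lebesgue measure on a bounded open interval containing $\Sigma$. Since $W_k$ is an interval containing $E_*$, we get $|W_k|\le\varepsilon_k$ for large $k$.
2. Let $\nu_k=(h/\ell)\,\mathbb EN_{\Lambda_h}(\cdot)$. Its mass is $O(2^{-k\theta/2})$. This gives the second condition in (18).
3. Let $\nu_k=\mathbb E\sum_i\mathbf 1\{E_{i+1}-E_i\le\varepsilon_k\}\,\delta_{E_i}$, formed from the eigenvalues of $H_{\Lambda_\ell}$. By Theorem 1(c), its mass is $O(\ell^{M+2d}\varepsilon_k^\alpha)=O(2^{-kd\alpha/4})$. If $|W_k|\le\varepsilon_k$, then $\mathbb E(N_{\Lambda_\ell}(W_k)-1)_+\le\nu_k(W_k)$. This gives the third condition.

Intersect the resulting sets of full measure over $T\in\mathbb N$, and apply Lemma 10. ∎

## 7. Proof of Theorem 5

As in the arguments for $u=\delta_0$ in [W, HM], we force an eigenvalue across $I$ by a local change of the couplings. The version below needs no monotonicity.

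For a periodic configuration $\omega$ with values in $(\omega_-,\omega_+)$, let $\mathcal N_\omega$ be its integrated density of states. It is continuous [DS].

**Step 1: $\mathcal N_\omega(E_*)$ takes at least two values.** Suppose that it always equals $\kappa$.

Since $E_*>\min\Sigma$, there are a configuration and a finitely supported $\phi$ with $\langle\phi,(H-E_*)\phi\rangle<0$. Perturb this configuration slightly into the open interval and extend it periodically from a large cube. This shows $\kappa>0$. In the same way $\kappa<1$.

Constant configurations give $\mathcal N_{\rm free}(E_*-\lambda\bar ut)=\kappa$ for all $t\in(\omega_-,\omega_+)$, where $\mathcal N_{\rm free}$ belongs to $-\Delta$. This function increases strictly from $0$ to $1$ on $[-2d,2d]$. Hence $\bar u=0$ and $|E_*|<2d$.

Consider functions $w$ of period $4R_0+1$ in each direction. The linear forms $w\mapsto(u*w)(x)$, with $x$ in a period cell, have distinct nonempty supports. They therefore define distinct hyperplanes. Crossing one of them at a point lying on no other, we find $w^0,w^1$ such that $u*w^0$ and $u*w^1$ vanish nowhere and have different densities of negative sites.

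Rescale the $w^i$ so that $\omega^i=\frac12(\omega_-+\omega_+)+w^i$ takes values in $(\omega_-,\omega_+)$. Since $\bar u=0$, we have $u*\omega^i=u*w^i$. If $\lambda\min|u*w^i|>4d$, then $\mathcal N_{\omega^i}(E_*)$ equals the density of negative sites. This is a contradiction for $\lambda$ above a threshold that does not depend on $E_*$.

**Step 2: the lower bound.** By Step 1 and continuity, there are periodic $\omega^0,\omega^1$ and $\varepsilon>0$ with
$$\mathcal N_{\omega^0}(E_*+2\varepsilon)<\mathcal N_{\omega^1}(E_*-2\varepsilon).$$
Let the $\xi_k$ be independent and uniform on $[-\sigma,\sigma]$. Here $\sigma\le\varepsilon/\lambda$ is so small that all values $\omega^i_k\pm\sigma$ lie in $(\omega_-,\omega_+)$.

For $t\in[0,1]$, let $H(t)$ have the couplings $(1-t)\omega^0+t\omega^1+\xi$ on $\Lambda_{\ell+R_0}$, and the original random couplings elsewhere. For a cube $\Lambda\supset\Lambda_{\ell+2R_0}$, let $n(E,t)$ count the eigenvalues of $H_\Lambda(t)$ in $(-\infty,E]$.

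The operator $H_\Lambda(t)$ differs from $H_{\Lambda_\ell}(t)\oplus H_{\Lambda\setminus\Lambda_\ell}(0)$ by an operator of rank $O(\ell^{d-1})$. So for one sufficiently large fixed $\ell$,
$$n(E,1)-n(E,0)\ge1\qquad\text{whenever }|E-E_*|\le\varepsilon,$$
for all $\Lambda$, all $\xi$ and all exterior couplings.

Integrate this over an interval $I\subset[E_*-\varepsilon,E_*+\varepsilon]$. Using analytic eigenvalue branches $E_i(t)$ and first-order perturbation theory, we get
$$|I|\le\int_0^1\sum_i\chi_I(E_i(t))\,|E_i'(t)|\,dt\le C\int_0^1\sum_{x\in\Lambda_{\ell+2R_0}}\chi_I(H_\Lambda(t))(x,x)\,dt .$$
The law of the couplings of $H(t)$ is bounded by a constant times $\mathbb P$, uniformly in $t$. Indeed, only finitely many coordinates were changed, and they have bounded densities supported in a fixed compact subset of $(\omega_-,\omega_+)$. Taking expectations and letting $\Lambda\uparrow\mathbb Z^d$ gives $|I|\le C'\mathcal N(I)$. ∎
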